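# Stable Bogoliubov Corner Excitations in $s$-Wave Superfluids beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical mean-field calculations have predicted Bogoliubov corner excitations in conventional $s$-wave superfluids with mirror-symmetric potentials. Whether any such excitation survives in a number-conserving superfluid, whose pair excitations are gapless, has been left open. Here we prove that stable corner excitations exist in the full attractive Hubbard model on lattices of weakly coupled star-shaped clusters, with bounds uniform in the system size. They are the lowest fermionic excitations, and their spin is exponentially localized. They remain at one corner for a time exponential in the sample size, and they produce an exactly quantized magnetization plateau. No spatial symmetry is required. On decorated hypercubic lattices of any dimension $d\ge2$, they coexist with provable off-diagonal long-range order. On ordinary honeycomb and square lattices, onsite potentials alone suffice to bind them.

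## I. Introduction and Motivation

Higher-order topological phases carry boundary states at corners or hinges [1,2]. In superconductors and superfluids, most attention has gone to Majorana corner modes [3]. Corner excitations at nonzero energy are a separate possibility, because they can occur above a topologically trivial paired state.

Tu *et al.* [4] found such excitations in an $s$-wave superfluid on a honeycomb lattice. They added a mirror-symmetric onsite potential, as had been done for insulators [5], and solved the mean-field equations numerically. Their corner modes lie in the gap between two Bogoliubov bands. Mean-field theory has also been applied to corner-enhanced pairing [6] and to corner modes of superconducting networks [7]. Beyond mean field, corner states have been studied in correlated insulators [8] and in two-particle problems [9].

A number-conserving superfluid raises a further difficulty. Its pair excitations are gapless, so a mode above a quasiparticle band can in general decay into that band. Stability theorems for gapped systems do not apply either. Exact quasiparticles are known in projected flat-band models [10,11]. For the full Hubbard model, the closest rigorous result we know is due to Grover [12], who proved a size-independent spin gap at strong attraction. That result bounds the bottom of the quasiparticle spectrum but does not produce bound states.

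In this paper we establish corner excitations without a mean-field approximation or a band projection. In two dimensions their energy is close to $U/4$, where $U$ is the attraction, while delocalizing the spin costs at least about $U/3$. The main tool is a localization theorem for the spin of low-lying many-body states, which assumes no gap in the pair sector.

Section II treats a single cluster, and Sec. III proves the localization theorem. Section IV derives the corner excitations. Section V realizes them in a superfluid on a decorated square lattice, and Sec. VI induces them by onsite potentials on a honeycomb lattice. Section VII discusses the scope of the results.

## II. Bogoliubov excitations in a single star

We study the Hamiltonian

$$
H=\sum_{\langle ij\rangle,\sigma}t_{ij}\big(c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.}\big)-\sum_iU_i\big(n_{i\uparrow}-\tfrac12\big)\big(n_{i\downarrow}-\tfrac12\big)+\sum_iV_i(n_i-1) \tag{1}
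$$

on the full Fock space of a finite lattice $\Lambda$. The hoppings are real, $U_i>0$, and $V_i$ includes the chemical potential. For a set of sites $X$, let $m_X=\sum_{i\in X}(n_{i\uparrow}-n_{i\downarrow})$. We write $M=m_\Lambda$, and $E(m)$ for the lowest energy with $M=m$.

We begin with a *$k$-star*: a central site joined by hoppings $t_a$ to $k\ge2$ outer sites, called arms. For a small number $\zeta$, assume

$$
U_i=U\le\zeta t,\qquad |t_a-t|\le\zeta t,\qquad |V_i|\le\zeta U. \tag{2}
$$

In this section, the constants $C$ depend only on $k$.

The hopping matrix has two levels $\pm G$, with $G^2=\sum_at_a^2$, and $k-1$ zero modes supported on the arms. Let $T$ be the hopping term minus its ground energy, and let $\Pi$ project onto its kernel. Then $T\ge G(1-\Pi)$.

Arm $a$ has weight $p_a=1-t_a^2/G^2=1-1/k+O(\zeta)$ in the zero-mode space. Let $\phi_a$ be its normalized projection onto that space, and let $s_a\in\{0,\pm1\}$ be the spin imbalance in the orbital $\phi_a$. Define

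$$
\Delta_k=\frac U2\Big(1-\frac1k\Big),\qquad A=\Delta_k\sum_ap_as_a^2 .
$$

**Lemma 1.** *Let $h$ be the star Hamiltonian, $e$ its ground energy and $m$ its spin imbalance. For small $\zeta$,*

$$
A+\tfrac12T-C\zeta U\le h-e\le A+\tfrac32T+C\zeta U, \tag{3}
$$

$$
h-e\ge\Delta_k|m|+\tfrac U2\,(|m|-k+1)_+-C\zeta U. \tag{4}
$$

*For $0\le j\le k-1$, the lowest energy with $m=j$ is $e+j\Delta_k+O(\zeta U)$. If $f$ is a normalized zero mode, $u=f_\uparrow+f^\dagger_\uparrow$, and $\psi$ is a unit vector, then*

$$
\langle u\psi,Au\psi\rangle^{1/2}\le\Delta_k^{1/2}+\langle\psi,A\psi\rangle^{1/2}. \tag{5}
$$

*Proof.* Projection by $\Pi$ replaces $n_{a\sigma}-\frac12$ by $p_a(n_{\phi_a\sigma}-\frac12)$, and it annihilates the corresponding operator at the center. The projected interaction is therefore $\frac U2\sum_ap_a^2s_a^2$ plus a constant, as in Refs. [10,11].

Hence $h=T+A+\text{const}+X$, where $\|X\|\le CU$ and $\|\Pi X\Pi\|\le C\zeta U$. For a unit vector $\psi$,

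$$
|\langle X\rangle|\le C\zeta U+2\|X\|\,\|(1-\Pi)\psi\|\le C\zeta U+\tfrac12\langle T\rangle+2\|X\|^2/G .
$$

The last term is $O(\zeta U)$. The operators $A+\frac12T$ and $A+\frac32T$ both have ground energy zero, so the constant equals $e+O(\zeta U)$. This proves (3).

On the zero-mode space, $\sum_ap_a|\phi_a\rangle\langle\phi_a|=1$. Thus $m^0=\sum_ap_as_a$ is the spin imbalance of the zero modes, and $|m^0|\le k-1$. From $s_a^2\ge\pm s_a$ we get $A\ge\Delta_k|m^0|$. Each unpaired fermion in the levels $\pm G$ costs $G$, so $T\ge G|m-m^0|$. Since $G\ge2U$, Eq. (4) follows.

Now take a state in $\ker T$ with $j$ up spins and no down spins in the zero modes. On it $s_a^2=s_a$, so $A=j\Delta_k$. With (3) and (4), this gives the sector energies.

Finally, $u$ is unitary and $\|[s_a,u]\psi\|=|\langle\phi_a|f\rangle|$. Since $\sum_ap_a|\langle\phi_a|f\rangle|^2=1$, the triangle inequality gives (5). ∎

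We also allow a single site as a *0-star*. It satisfies $h-e\ge\Delta_0|m|$ with $\Delta_0=U/2$.

For $k\ge2$ the quasiparticle energy increases with the number of arms: $\Delta_2=U/4$, $\Delta_3=U/3$ and $\Delta_4=3U/8$. A star that loses arms at a corner is therefore a candidate trap. We next show that the trap survives coupling to an arbitrarily large gapless system.

## III. Localization of spin below the quasiparticle threshold

Partition $\Lambda$ into *cells* of two kinds. *Clusters* are arbitrary sets of sites. *Links* are single sites, and no two links are joined by a bond. Write

$$
H=\sum_xh_x+\sum_{\{x,x'\}}K_{xx'},
$$

where $K_{xx'}$ is the hopping between two cells. Let $P_x$ project onto the spin singlets of cell $x$, and let $Q_x=1-P_x$.

Fix a Zeeman field $B\ge0$ and an energy $\omega\ge0$. Put $H^B=H-BM$ and $h_x^B=h_x-Bm_x$, with ground energies $E_0^B$ and $e_x^B$. Define

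$$
g_x=\min\operatorname{spec}\big(h_x^B|_{Q_x}\big)-e_x^B-\omega .
$$

Let $\mathcal C$ be a set of clusters, called corners, and assume $g_x>0$ for every cell outside $\mathcal C$. For links $y$ and clusters $x,x'$, set

$$
\rho_y=\frac1{g_y}\sum_x\|K_{xy}\|,\qquad
\lambda=\max_{x\notin\mathcal C}\frac1{g_x}\Big(\sum_{x'}\|K_{xx'}\|+2\sum_y\|K_{xy}\|\rho_y\Big).
$$

Two clusters are neighbors if they are joined directly or through a link. Let $r(x)$ be the resulting distance from $x$ to $\mathcal C$, with $r=\infty$ if no corner can be reached. For a link, $r$ is the minimum over adjacent clusters. For a set of cells, it is the minimum over the set.

Let $F$ be the spin rotation by $\pi$ about a transverse axis. We call an operator $O$ *spin-odd* if it conserves $M$ and satisfies $FOF^{-1}=-O$. Spin densities and spin currents are examples.

**Theorem 1.** *Suppose $24\lambda<1$, and let $\mathcal P$ project onto $H^B\le E_0^B+\omega$. If $O$ is spin-odd and supported on a set $X$ of cells containing $n_X$ clusters, then*

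$$
\|\mathcal PO\mathcal P\|\le\|O\|\,9^{n_X}\prod_{\text{links }y\in X}(1+8\rho_y)^2\;(24\lambda)^{r(X)}. \tag{6}
$$

*For $O=m_y$ on a link, the prefactor can be replaced by $64\rho_y^2$. If $\mathcal C$ is empty, then $\mathcal PO\mathcal P=0$.*

We borrow from Refs. [12,13] the idea of fixing a world line, resumming everything else, and bounding the remainder variationally. Spin loops for the Hubbard model appear in Ref. [14]. The new step is to stop at the first contact with a corner and to cancel all world lines that close before then. This controls states *above* the spin gap. The argument also allows world lines to branch inside clusters.

*Proof.* The bound is trivial if $X$ contains a corner, so assume that it does not.

**Step 1: histories.** Both $O$ and $\mathcal P$ conserve $M$, so fix a sector $M=m$. Take unit vectors $\Phi,\Psi$ in this sector and in the range of $\mathcal P$. Put $E_*=E_0^B+\omega+Bm$. For $s\ge0$, the vector $\Psi_s=e^{s(H-E_*)}\Psi$ has norm at most one, and likewise $\Phi_s$. For every $\beta>0$,

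$$
\langle\Phi,O\Psi\rangle=\big\langle\Phi_\beta,\;e^{-\beta(H-E_*)}\,O\,e^{-\beta(H-E_*)}\Psi_\beta\big\rangle .
$$

Expand both exponentials in Dyson series in the $K_{xx'}$. These converge absolutely because the system is finite. A *vertex* is either $O$ at time zero or a factor $-K_{xx'}$ at a time in $(-\beta,\beta)$. On each of its cells, a vertex has an earlier and a later *leg*. Insert $1=P_x+Q_x$ on every leg, and call the resulting set of labeled vertices a *history*.

The projector $P_x$ commutes with $h_x$ and with all vertices not touching $x$. Hence the two ends of a segment between consecutive vertices on $x$ carry the same label. Hopping changes the fermion parity of both cells, and singlets have even parity. A hopping vertex therefore has at least one $Q$ leg on each of its clusters, and exactly one on a link.

**Step 2: exploration.** Given a history, first record $O$ and its labels. To *follow* a $Q$ leg, move along the time line of its cell to the next vertex. Record the segment, that vertex and its labels. A $Q$ leg of a recorded vertex is *open* until its segment has been recorded.

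Always follow open link legs first. Such a leg cannot lead to a recorded vertex, because no other recorded vertex has an open leg on that link. When no link leg is open, follow the first open cluster leg in some fixed order. If it reaches a vertex, there are three possibilities:

- The vertex is already recorded.
- It is a new vertex joining two clusters.
- It is a new vertex on a link. Its link leg is then followed at once to a second new vertex.

We call either of the last two cases a *step*. A step leads from a cluster $x$ to a cluster $x'$ that neighbors or equals $x$. It creates at most one open leg at its start on $x$, and one or two at its end on $x'$.

Stop as soon as one of the following holds:

1. No open leg remains.
2. A followed leg reaches time $\pm\beta$.
3. No link leg is open, and a recorded vertex touches a corner.

A history produces a given record exactly when it contains the recorded labeled vertices and has no further vertex on a recorded segment. We can therefore sum over everything that is not recorded. If the record spans the times $[\tau_-,\tau_+]$, the result is

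$$
\langle\Phi_{\tau_+},\,Y\,\Psi_{-\tau_-}\rangle .
$$

Here $Y$ is the time-ordered product of the recorded labeled vertices and the propagators $Q_Se^{-\ell(H_S-E_*)}$ between them. The set $S$ consists of the cells covered by recorded segments during an interval of length $\ell$. Also $Q_S=\prod_{x\in S}Q_x$, and $H_S$ is $H$ with all intercell hopping that touches $S$ removed. Since the record is connected, $S$ is nonempty throughout its span. It never contains a corner.

**Step 3: records of type 1 vanish.** Let $F_S$ be the rotation $F$ applied only to the cells in $S$. It commutes with $Q_S$ and $H_S$.

In a record of type 1, a leg is labeled $Q$ precisely when its cell belongs to $S$ on that side of the vertex. On a leg labeled $P$, the rotation acts as the identity. A labeled vertex $Z$, with sets $S$ before it and $S'$ after it, therefore obeys

$$
F_{S'}Z=\pm ZF_S ,
$$

with the minus sign only for $O$. The set $S$ is empty before the first vertex and after the last. Moving the rotation through the product gives $Y=-Y$.

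**Step 4: the size of a record.** As a trial state for $H^B$, take a product of ground states of $\Lambda\setminus S$ and of the individual cells in $S$, each of definite parity. Hopping that touches $S$ has zero expectation in this state, so

$$
E_0^B\le E_0^B(\Lambda\setminus S)+\sum_{x\in S}e_x^B .
$$

Every factor of $Y$ conserves $M$. On the range of $Q_S$ in the sector $M=m$, we therefore have

$$
H_S-E_*\ge\sum_{x\in S}(g_x+\omega)-\omega\ge\sum_{x\in S}g_x .
$$

Thus a record is bounded by $\|O\|$, times $\|K_{xx'}\|$ for each recorded hopping vertex, times $e^{-g_x\ell}$ for each recorded segment of length $\ell$.

**Step 5: counting.** A record of type 3 is determined by the labels of $O$, the initial link segments, and a forest of steps. The forest specifies which open legs start a step, and with which data. Bound by one the factor of each segment that ends on an already recorded vertex.

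For one step, integrate over the segment lengths and sum over the cells and the two directions of the link leg. The result is at most $\lambda$.

Give each step an extra factor $\xi$. The sum over trees growing from one open cluster leg is bounded by iterating

$$
v\mapsto1+\xi\lambda\,(1+v)(2v+v^2)
$$

from $v=1$. The first term describes a leg that starts no step. The two brackets count the labels of the new legs at the start and end of a step. For $\xi=1/(24\lambda)$, this increasing map has the fixed point $v=2$, so the sum is at most 2.

Each cluster leg of $O$ thus contributes at most $1+v\le3$. Each link leg contributes at most $1+\rho_y(2v+v^2)\le1+8\rho_y$. For $O=m_y$ both legs must be labeled $Q$, which gives $(8\rho_y)^2$. A record of type 3 has at least $r(X)$ steps, so dividing by $\xi^{r(X)}$ bounds these records by (6).

A record of type 2 has total segment length at least $\beta$. Lower every $g_x$ by a small $\epsilon>0$, keeping $24\lambda<1$. This extracts a factor $e^{-\epsilon\beta}$. The remaining weight of records with $n$ completed steps decays geometrically in $n$. The final unfinished move can be attached in $O(n+1)$ ways, each of bounded weight. Records of type 2 therefore vanish as $\beta\to\infty$. If $\mathcal C$ is empty, type 3 does not occur. ∎

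## IV. Bogoliubov corner excitations on star lattices

A *star lattice* is one whose clusters are stars satisfying (2), and whose remaining bonds all join a star to a link. Each site has at most $z$ bonds. The links satisfy

$$
U_y\ge U,\qquad t_{iy}^2\le\zeta UW_y,\qquad\text{where } W_y=\tfrac12U_y+|V_y| . \tag{7}
$$

This condition can be met by weak bonds, by a large onsite potential, or by strong attraction on the links.

Suppose that $n_c$ corner stars have $k_c\ge2$ arms, and that every other star has more arms or none. Put

$$
\Delta_c=\Delta_{k_c},\qquad\Delta_*=\Delta_{k_c+1},\qquad\nu=(k_c-1)\,n_c .
$$

From now on, all constants depend only on $z$ and $n_c$. In particular, they are independent of the size of the lattice.

**Theorem 2.** *There are constants $C_0$ and $\zeta_0$ such that the following hold for $\zeta\le\zeta_0$ and $C_0\zeta U\le\delta\le U$. Write $q=\zeta U/\delta$.*

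**(a) Spectrum.** *Every ground state of $H$ is a singlet, and*

$$
\begin{aligned}
E(m)-E(0)&=m\Delta_c+O(\zeta U)&&(0\le m\le\nu),\\
E(m)-E(\nu)&\ge(m-\nu)(\Delta_*-C_0\zeta U)&&(m>\nu).
\end{aligned}
$$

**(b) Localization.** *Every normalized superposition of eigenstates with excitation energy at most $\Delta_*-\delta$ satisfies*

$$
|\langle m_x\rangle|\le C(Cq)^{r(x)}\quad\text{for all cells }x,\qquad\text{with }Cq\le\tfrac12. \tag{8}
$$

*The same bound holds for the lowest states of each sector $1\le m\le\nu$.*

**(c) Quantization.** *For $0\le B\le\Delta_c-\delta$, every ground state of $H-BM$ has $M=0$. For $\Delta_c+\delta\le B\le\Delta_*-\delta$, every ground state has exactly $M=\nu$. It obeys (8), and $\langle m_c\rangle=k_c-1+O(q)$ at each corner $c$.*

**(d) Creation and lifetime.** *Let $\Omega$ be a ground state of $H$ with definite particle number, and let $f$ be a zero mode of a corner $c$. Put*

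$$
\Xi=\big(f^\dagger_\uparrow+f_\downarrow\big)\Omega .
$$

*This is a unit vector with $M=1$. All but $C\zeta^{1/4}$ of its spectral weight lies at excitation energies in $[\Delta_c-C\zeta U,\ \Delta_c+\zeta^{1/4}U]$. If every other corner is at distance at least $2r_0+1$ from $c$, then for all real times $\tau$,*

$$
\big|\langle e^{-iH\tau}\Xi,\,m_c\,e^{-iH\tau}\Xi\rangle-1\big|\le C\zeta^{1/4}+Ct'|\tau|\,(C\zeta)^{r_0}, \tag{9}
$$

*where $t'$ is the largest hopping to a link.*

*Proof.* We choose $C_0$ large compared with the constants in (10)–(13), and then choose $\zeta_0$ small.

**Localization.** Let $B+\omega\le\Delta_*-\delta$. Apply (4) to the highest member of each spin multiplet. This shows that every star other than a corner has $g_x\ge\delta-C\zeta U\ge\delta/2$. A link has $g_y=W_y-B-\omega\ge W_y/(k_c+1)$. Condition (7) then gives

$$
\rho_y^2\le C\zeta,\qquad24\lambda\le Cq. \tag{10}
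$$

Theorem 1 with $B=0$ proves the first claim of (b). For general $B$ it proves (8) throughout the range of $\mathcal P$. At most $C^{n+1}$ cells lie at distance $n$ from the corners, so

$$
\sum_{x\notin\mathcal C}\|\mathcal Pm_x\mathcal P\|\le Cq. \tag{11}
$$

Here links adjacent to a corner are controlled by the prefactor $64\rho_y^2$.

If $B\le\Delta_c-\delta$, the same estimates hold with $\omega=0$ and $\mathcal C$ empty. Every ground state of $H^B$ then has $M=0$. At $B=0$ this shows that the ground states are singlets. At $B=\Delta_c-C_0\zeta U$ it gives $E(m)-E(0)\ge m(\Delta_c-C_0\zeta U)$.

**Decoupling the corners.** Let $0\le B\le\Delta_*$. Remove from $H^B$ all hopping that touches the links adjacent to corners, and subtract the ground energy. Call the result $D$. It is a sum of nonnegative terms: one for each corner, one for each of these links, and one for the rest of the lattice. Let $D_\ell$ be the sum of the link terms.

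The total hopping $K_y$ touching a link is off-diagonal with respect to $Q_y$. Hence

$$
\pm K_y\le\tfrac12(W_y-B)Q_y+\frac{2\|K_y\|^2}{W_y-B}\le\tfrac12\big(h_y^B-e_y^B\big)+C\zeta U .
$$

Removing these terms thus changes the ground energy by $O(\zeta U)$, and

$$
\pm\big(H^B-E_0^B-D\big)\le\tfrac12D_\ell+C\zeta U. \tag{12}
$$

In particular, $\langle D\rangle\le C\zeta U$ in every ground state of $H^B$.

**Energies.** Take $B=0$, and distribute $m\le\nu$ up spins among the corners, with at most $k_c-1$ on each. Put the decoupled links and the rest of the lattice in ground states. The latter is a singlet by the argument above. Lemma 1 and (12) give $E(m)-E(0)\le m\Delta_c+C\zeta U$. This proves the first line of (a).

**Quantization.** Let $\Delta_c+\delta\le B\le\Delta_*-\delta$. Compare (4) with the lowest corner state having $m_c=k_c-1$. This gives

$$
h_c^B-e_c^B\ge\delta\,|m_c-k_c+1|-C\zeta U. \tag{13}
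$$

Since $\langle D\rangle\le C\zeta U$, each corner has $\langle m_c\rangle=k_c-1+O(q)$ in a ground state. With (11), we obtain $|\langle M\rangle-\nu|\le Cq<1$. The ground space is spanned by eigenstates of the integer-valued operator $M$, so $M=\nu$ on all of it. This proves (c).

Taking $B=\Delta_*-C_0\zeta U$ proves the second line of (a). By (a), the lowest states of the sectors $1\le m\le\nu$ lie within $O(\zeta U)$ of $E_0^B$ at $B=\Delta_c$. Theorem 1 at this field completes (b).

**Creation.** The two terms of $\Xi$ have different particle numbers, and $\Omega$ is a singlet. Therefore $\Xi$ has the same spectral measure as the unit vector $u\Omega$, with $u=f_\uparrow+f_\uparrow^\dagger$. This measure is the local one-particle spectral function, with its particle and hole parts added.

At $B=0$, Eqs. (3) and (12) give $\langle A\rangle_\Omega+\langle T\rangle_\Omega\le C\zeta U$ at the corner. The operator $u$ commutes with $T$ and with every term of $D$ except $h_c-e_c$. Equations (3), (5) and (12) then yield

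$$
\langle u\Omega,(H-E(0))u\Omega\rangle\le\Delta_c+C\zeta^{1/2}U .
$$

By (a), the measure is supported above $\Delta_c-C\zeta U$. Markov's inequality gives the stated concentration.

**Lifetime.** Take $B=0$ and $\omega=(\Delta_c+\Delta_*)/2$, so that $q=O(\zeta)$. Markov's inequality also gives $\|(1-\mathcal P)\Xi\|\le C\zeta^{1/4}$. Equations (4) and (12) imply $\langle|m_c|\rangle_\Omega\le C\zeta$, and hence

$$
\|(m_c-1)\Xi\|\le2\|m_c\Omega\|\le C\zeta^{1/2}.
$$

Let $R$ consist of the clusters within distance $r_0$ of $c$ and their adjacent links. The commutator $[H,m_R]$ is a sum of at most $C^{r_0+1}$ spin-odd bond operators. Each has norm at most $Ct'$ and lies at distance at least $r_0$ from every corner. Theorem 1 and (11) give

$$
\|\mathcal P[H,m_R]\mathcal P\|\le Ct'(C\zeta)^{r_0},\qquad\|\mathcal P(m_R-m_c)\mathcal P\|\le C\zeta .
$$

Since $\mathcal P$ commutes with $H$, integrating the equation of motion for $\mathcal Pm_R\mathcal P$ proves (9). ∎

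Parts (a)–(c) use only spin symmetry and fermion parity as conservation laws. They remain valid with an added singlet pairing field of size at most $\zeta U$ on the stars.

## V. Bogoliubov corner excitations in an $s$-wave superfluid on a decorated square lattice

Place a site at every vertex of $\{0,\dots,2L\}^d$, with $d\ge2$, and at the midpoint of every edge. Join each midpoint to its two vertices. For $d=2$ this is the Lieb lattice.

Each vertex with even coordinate sum forms a star with its adjacent midpoints. The odd vertices are the links. A star has $2d$ arms in the bulk and loses one for each boundary face on which it lies. The $2^d$ corners are thus the only stars with $d$ arms, and no parameter has been adjusted there. Theorem 2 applies with

$$
\Delta_c=\frac U2\,\frac{d-1}d,\qquad\Delta_*=\frac U2\,\frac d{d+1},\qquad\nu=(d-1)2^d .
$$

In two dimensions, $\Delta_c=U/4$, $\Delta_*=U/3$ and $\nu=4$. In three dimensions, each of the eight corners binds two fermions.

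The integer $\nu$ distinguishes the two checkerboard patterns. If we exchange the roles of even and odd vertices in $d=2$, every star has at least three arms. Theorem 1 with $\mathcal C$ empty then gives $M=0$ for all $0\le B\le U/3-\delta$.

We now show that the background is superfluid. Set $V_i=0$ and take all bonds nonzero. Condition (7) can be met with uniform attraction and weak link bonds, or with uniform hopping and strong attraction on the links.

Let $\Lambda_+$ be the midpoints and $\Lambda_-$ the vertices. For particle number $N$, define

$$
\eta=\frac{|\Lambda_+|-|\Lambda_-|}2,\qquad\eta_z=\frac{N-|\Lambda|}2,\qquad\Gamma_{ij}=\langle c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}c_{j\downarrow}c_{j\uparrow}\rangle .
$$

**Theorem 3.** *In this setting, under the hypotheses of Theorem 2, $H$ has one ground state $\Omega$ for each even $N$ with $|\eta_z|\le\eta$. As $L\to\infty$ at density $N/|\Lambda|\to n$,*

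$$
\frac1{|\Lambda|^2}\sum_{ij}\Gamma_{ij}\ge\frac{\eta^2-\eta_z^2}{|\Lambda|^2}\longrightarrow\frac14\Big[\Big(\frac{d-1}{d+1}\Big)^2-(n-1)^2\Big]. \tag{14}
$$

*Whenever this limit is positive, the corner excitation $\Xi$ decomposes into exact eigenstates that also have off-diagonal long-range order.*

The ground-state part is the argument of Lieb [15] and Shen and Qiu [16]. We recall it because $|\Lambda|$ is odd here.

*Proof.* Let $\eta^+=\sum_i\pm c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}$, with the sign $\pm$ on $\Lambda_\pm$. Together with $\eta_z$, it generates a pseudospin SU(2) that commutes with $H$ [17].

Lieb's theorem [15] applies to real hopping on a connected graph with attraction on every site. It states that the lowest state at each even $N$ is unique. Moreover, its coefficient matrix $\mathsf W$ between up-spin and down-spin configurations can be chosen positive.

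Every pseudospin multiplet with even $N$ has a member at $N=|\Lambda|-1$. By uniqueness, the pseudospin of the lowest state there is unchanged when all $U_i$ are scaled to infinity. In that limit the pseudospins form a Heisenberg antiferromagnet on a connected bipartite graph. By the Lieb–Mattis theorem [18], its ground state has total pseudospin $\eta$. The ground states of $H$ have even $N$ by Theorem 2(a), so they form exactly this multiplet.

In these states,

$$
\langle\eta^+\eta^-\rangle=\eta(\eta+1)-\eta_z^2+\eta_z\ge\eta^2-\eta_z^2 .
$$

Let $a$ be the real matrix of $c_i^\dagger c_j$ for one spin species. Then $\Gamma_{ij}=\operatorname{Tr}(\mathsf Wa\mathsf Wa^\dagger)\ge0$, so $\sum_{ij}\Gamma_{ij}\ge\langle\eta^+\eta^-\rangle$. The counts $|\Lambda_+|=2dL(2L+1)^{d-1}$ and $|\Lambda_-|=(2L+1)^d$ give (14).

A single fermion operator belongs to a pseudospin doublet. Thus $\Xi$ decomposes into eigenstates with pseudospin $\eta\pm\frac12$ and third component $\eta_z\pm\frac12$. In each of them, $\Gamma$ has an eigenvalue at least $\langle\eta^+\eta^-\rangle/|\Lambda|$, which is of order $|\Lambda|$. This is Yang's criterion for off-diagonal long-range order [19]. ∎

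For $d=2$, the superfluid covers all densities $2/3<n<4/3$. Adding a pair costs no energy, so the background is gapless. The corner excitations are nevertheless stable.

## VI. Bogoliubov corner excitations on a honeycomb lattice

We now return to the setting of Ref. [4]: a honeycomb lattice with uniform hopping $t$, uniform attraction $U$ and an onsite potential.

Take a triangular flake with zigzag edges. Label one sublattice by triples of nonnegative integers $(a,b,c)$ with $a+b+c=3L$, and the other by triples with sum $3L+1$. Join $(a,b,c)$ to $(a+1,b,c)$, $(a,b+1,c)$ and $(a,b,c+1)$. Delete the three sites of the second sublattice that have only one neighbor.

On the first sublattice, apply a potential $W$ wherever $b-c\not\equiv0\pmod3$. Set the potential to zero on all other sites. This pattern is periodic and has all three mirror symmetries of the triangle.

**Corollary.** *If $U\le\zeta t$ and $|W|\ge t^2/(\zeta U)$, with $\zeta\le\zeta_0$, then Theorem 2 holds with $\Delta_c=U/4$, $\Delta_*=U/3$ and $\nu=3$. It continues to hold for any chemical potential and any disorder that preserve (2) and (7), whether or not they respect a mirror symmetry.*

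*Proof.* Take the sites with potential $W$ as links. They lie on one sublattice, so no two are adjacent, and they satisfy (7).

The neighbors of a site on the second sublattice have distinct values of $b-c$ modulo 3. At most one of them is therefore not a link. Removing the links leaves disjoint stars and isolated boundary sites. Every star center has three neighbors, except the three apexes, which have two. ∎

The distance between corners is proportional to $L$. By (9), a spin injected at one corner stays there for a time exponential in $L$.

The construction also works on an ordinary square lattice with uniform hopping. Fill the plaquette centers of the $d=2$ lattice of Sec. V, and apply the potential $W$ to them and to the odd vertices. These sites are pairwise nonadjacent and serve as links, giving $\nu=4$.

Onsite potentials break the pseudospin symmetry, so Theorem 3 does not cover these two lattices. Their corner excitations exist whatever order the pairs develop, but we have not proved that this order is superfluid.

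## VII. Discussions and Conclusions

The excitations found here improve on the mean-field modes of Ref. [4] in three respects. They are established in the interacting model, uniformly in size. They lie below the threshold for delocalized spin, so emitting pair excitations cannot free them from the corners. They are also counted by an exactly quantized integer that needs spin symmetry but no mirror symmetry.

The results have definite limits. Our potential pattern differs from that of Ref. [4], and we make no claim about the interband modes found there. The parameter $\zeta$ must be small, and we have not optimized the constants. We prove a narrow spectral peak, but not a pole with size-independent residue. Finally, $\nu$ depends on the termination of the sample, so it is not an invariant of the bulk alone.

Lieb lattices have been realized with ultracold atoms [20], and spin imbalance offers a direct probe. In the regime of Theorem 2, the first $\nu$ excess atoms collect at the corners. Each further atom costs at least about $\Delta_*-\Delta_c$ more than those did.

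In conclusion, an $s$-wave superfluid with only onsite attraction can support stable Bogoliubov corner excitations in every dimension $d\ge2$, even though its pair sector is gapless.
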